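\documentclass[fleqn,11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\psip}{\psi(2S)}
\newcommand{\EE}{e^+e^-}
\newcommand{\MM}{\mu^+\mu^-}
\newcommand{\TT}{\tau^+\tau^-}
\newcommand{\PPJP}{\pi^+\pi^-J/\psi}
\newcommand{\ra}{\rightarrow}
\newcommand{\B}{{\cal B}}
\newcommand{\Li}{\mathrm{Li}_2}

\title{A Determination of $\psi(2S)$ Resonance Parameters\\
with Radiatively Corrected Lepton Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three precise results on the hadronic, $\MM$ and $\TT$ channels of the $\psip$,
none of which enters the 2024 world-average fit, are combined with that fit under
lepton universality. Final-state QED corrections raise the ratio of the $\TT$ and
$\MM$ widths from the customary value 0.389 to $0.402\pm0.001$.
We obtain
$\Gamma_t=287\pm6$~keV,
$\Gamma_h=281\pm6$~keV,
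$\Gamma_{\PPJP}=99.5\pm2.4$~keV and
$\Gamma_l=2.32\pm0.03$~keV, with
$\B_h=(98.06\pm0.03)\%$ and
$\B_l=(0.809\pm0.013)\%$.
The error on the total width is 2.2\%, against 3.1\% for the world average and
for the latest BESIII determination.
\end{abstract}

\section{Introduction}

The $\psip$ is much narrower than the energy spread of the $\EE$ colliders that
produce it. Its total width ($\Gamma_t$) is therefore best obtained as the ratio
of its leptonic width ($\Gamma_l$) to its leptonic branching fraction ($\B_l$).
These parameters are needed whenever a dimuon yield is converted into a $\psip$
production rate, or a branching fraction into a partial width.

The BES scan of 2002 gave $\Gamma_t=264\pm27$~keV, together with the widths into
hadrons ($\Gamma_h$) and $\PPJP$ ($\Gamma_{\PPJP}$)~\cite{bes02}. The error has
since reached about 3\%. KEDR found $296\pm2\pm8\pm3$~keV~\cite{kedr12}, the
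Particle Data Group (PDG) fit gives $293\pm9$~keV~\cite{pdg} ($294\pm8$~keV in
the preceding edition), and BESIII obtained $287\pm9$~keV after measuring
$\psip\ra\TT$~\cite{bes3tau}. The BESIII analysis is the closest to ours. It
averages the three leptonic branching fractions and divides a PDG value of
$\Gamma_l$ by the result.

Two things allow this to be improved. First, neither the PDG fit nor the BESIII
average uses the two most precise KEDR measurements. Second,
Refs.~\cite{bes02,bes3tau} relate the $\TT$ and $\MM$ widths at lowest order,
with the factors 0.38847 and 0.3890. The $\tau$ leptons are slow, and their
Coulomb attraction changes this factor by more than the error of the BESIII
measurement. We correct the factor and fit the measurements together. No new data
are used, and the results can be reproduced by hand from the numbers given below.

\section{Data selection}\label{sec:data}

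We write $\Gamma_l$ and $\B_l$ for a single light lepton flavor. As is
conventional, leptonic widths include vacuum polarization and any number of
final-state photons. As in Ref.~\cite{bes02}, ``hadrons'' means all final states
other than the three lepton pairs. With $r=\Gamma_\tau/\Gamma_l$,
\begin{equation}
\Gamma_t=\Gamma_l/\B_l,\qquad \B_\tau=r\B_l,\qquad \B_h=1-(2+r)\B_l .
\label{eq:rel}
\end{equation}
Following Ref.~\cite{patrignani}, we fit the combinations that the experiments
measure, and not values derived from them with the help of world averages. The
parameters are
\begin{equation}
u=100\ln\frac{\Gamma_l}{2.33\ \mathrm{keV}},\qquad
b=100\ln\frac{\B_l}{7.94\times10^{-3}},
\end{equation}
so that $u-b=100\ln(\Gamma_t/293.45\ \mathrm{keV})$. Statistical and systematic
errors are added in quadrature, and the relative error of a quantity is taken as
the error of its logarithm.

The earlier data are represented by the constrained fit of the 2024
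Review~\cite{pdg},
\[
\Gamma_{ee}=2.33\pm0.04\ \mathrm{keV},\qquad
\B_{ee}=(7.94\pm0.22)\times10^{-3},\qquad
\Gamma_t=293\pm9\ \mathrm{keV}.
\]
These errors contain the PDG scale factors, which we keep. Only two of the three
numbers are independent, and we use the third error to fix the covariance. The
variances of $u$, $b$ and $u-b$ are 2.947, 7.677 and 9.435, so this input is
$u=b=0$ with
\begin{equation}
V=\begin{pmatrix}2.947&0.595\\0.595&7.677\end{pmatrix},\qquad
V^{-1}=\begin{pmatrix}0.3447&-0.0267\\-0.0267&0.1323\end{pmatrix}.
\label{eq:prior}
\end{equation}

The three additional inputs are listed in Table~\ref{tab:new}. The KEDR products
$\Gamma_{ee}\B_h$~\cite{kedr12} and $\Gamma_{ee}\B_{\mu\mu}$~\cite{kedr18} are
not part of the constrained fit, and the BESIII result~\cite{bes3tau} appeared
after it. The last error on $\Gamma_{ee}\B_h$ is the model uncertainty that KEDR
assigns to interference with the continuum. The coefficient $-0.019$ in the first
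row is $d\ln\B_h/d\ln\B_l$ from Eq.~(\ref{eq:rel}).

\begin{table}[htb]
\caption{\label{tab:new} Measurements added to the PDG fit. Each determines the
stated combination of $u$ and $b$ to be $d\pm\sigma$. The last row uses $r$ from
Eq.~(\ref{eq:r}) and includes its error.}
\begin{center}
\begin{tabular}{l|l|c|rc}\hline\hline
Quantity & Published value & Combination & $d$ & $\sigma$\\ \hline
$\Gamma_l\B_h$ (keV) & $2.233\pm0.015\pm0.037\pm0.020$ \cite{kedr12}
 & $u-0.019\,b$ & $-2.33$ & 2.00\\
$\Gamma_l\B_l$ (eV) & $19.3\pm0.3\pm0.5$ \cite{kedr18}
 & $u+b$ & 4.23 & 3.02\\
$\B_\tau$ ($10^{-3}$) & $3.240\pm0.023\pm0.081$ \cite{bes3tau}
 & $b$ & 1.55 & 2.61\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

We do not add results whose errors exceed 5\%. This excludes the separate PDG
values of $\B_{\mu\mu}$ and $\B_{\tau\tau}$. It also excludes
$\Gamma_{ee}\B_{ee}=21.2\pm0.7\pm1.2$~eV, which KEDR quotes only as a
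by-product~\cite{kedr18} and whose effect is examined in Section~\ref{sec:fit}.

\section{Lepton universality factor}\label{sec:r}

The $\psip$ has negative charge conjugation and cannot annihilate through two
photons. Annihilation through three photons affects the rate at relative order
$\alpha^2$. The same is true of photon emission from the charm quarks, since the
remaining $C$-even pair needs two more photons to reach the leptons. Through
order $\alpha$, therefore, all corrections that depend on the lepton flavor lie on
the lepton line attached to a single virtual photon.

After summation over the final states, current conservation makes the leptonic
tensor equal to $q^\mu q^\nu-q^2g^{\mu\nu}$ times a scalar function. This function
is the final-state factor $R_\ell(q^2)$ of $\EE\ra\ell^+\ell^-$. The decay constant
and the vacuum polarization are common to all flavors, and so
$r=R_\tau(M^2)/R_\mu(M^2)$, where $M$ is the $\psip$ mass.

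To order $\alpha$ the function is known exactly~\cite{ks,ckk}. With
$v=\sqrt{1-4m_\ell^2/M^2}$, $p=(1-v)/(1+v)$ and $L=-\ln p$,
\begin{align}
R_\ell&=\frac{v(3-v^2)}{2}\left[1+\frac{\alpha}{\pi}\,
        \frac{A(v)+D(v)}{v}\right],\label{eq:R}\\
A(v)&=(1+v^2)\left[\Li(p^2)+2\Li(p)+L\ln\frac{(1+v)^3}{8v^2}\right]
      +3v\ln\frac{1-v^2}{4v}-v\ln v,\nonumber\\
D(v)&=\frac{(33+22v^2-7v^4)L/24+(5v-3v^3)/4}{1-v^2/3}.\nonumber
\end{align}
The ratio $(A+D)/v$ tends to $3/4$ as $v\ra1$ and to $\pi^2/(2v)-4$ as $v\ra0$.
The Coulomb term $\pi^2/(2v)$ is a standard part of the $\TT$ cross section near
threshold~\cite{sv,vol}. We have not seen it included in the universality
relation for the $\psip$.

For $M=3686.097$~MeV and $m_\tau=1776.93\pm0.09$~MeV~\cite{pdg} we have
\[
v=0.26545,\qquad L=0.54392,\qquad \Li(p)=0.69806,\qquad \Li(p^2)=0.37061 .
\]
These give $A=2.8824$, $D=1.1265$ and $(A+D)/v=15.10$. The lowest-order factor in
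Eq.~(\ref{eq:R}) is 0.38882, and the square bracket is 1.03508. For electrons and
muons $R_\ell=1.00175$ to within $2\times10^{-5}$. Hence
\begin{equation}
r=0.38882\times\frac{1.03508}{1.00175}=0.4018\pm0.0010 .
\label{eq:r}
\end{equation}

The error in Eq.~(\ref{eq:r}) is an estimate of the omitted terms. In relative
size, the next term of the Coulomb factor is $(\pi\alpha/v)^2/12=6\times10^{-4}$,
and the product of the first Coulomb term with $-4\alpha/\pi$ is
$-4\times10^{-4}$. Vacuum polarization increases the Coulomb potential by about
1.5\%, which contributes about $6\times10^{-4}$. The error of $m_\tau$ contributes
another $6\times10^{-4}$. The assigned 0.25\% exceeds the sum of these magnitudes
and has no visible effect on the fit.

The correction raises $r$ by 3.3\%. The value of $\B_l$ implied by the BESIII
measurement changes from $(8.33\pm0.22)\times10^{-3}$ to
$(8.06\pm0.21)\times10^{-3}$.

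\section{Fit of measured quantities and results}\label{sec:fit}

Let $\theta=(u,b)$, and let $a_i\cdot\theta$ be the combination in row $i$ of
Table~\ref{tab:new}. We minimize
\begin{equation}
\chi^2=\theta^TV^{-1}\theta+\sum_{i=1}^3\frac{(a_i\cdot\theta-d_i)^2}{\sigma_i^2}.
\end{equation}
The weights $1/\sigma_i^2$ are 0.2500, 0.1096 and 0.1467, and the normal equations
are
\begin{equation}
\begin{pmatrix}0.7043&0.0780\\0.0780&0.3887\end{pmatrix}
\begin{pmatrix}u\\b\end{pmatrix}
=\begin{pmatrix}-0.118\\0.702\end{pmatrix}.
\end{equation}
The solution and its covariance matrix are
\begin{equation}
u=-0.376,\qquad b=1.881,\qquad
C=\begin{pmatrix}1.452&-0.291\\-0.291&2.631\end{pmatrix},
\end{equation}
with $\chi^2=2.3$ for three degrees of freedom. No further scale factor is called
for. It follows that $u-b=-2.26\pm2.16$, or
\begin{equation}
\Gamma_t=286.9\pm6.2\ \mathrm{keV}.
\end{equation}

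Table~\ref{tab:res} compares the results with earlier values. We obtain $\B_h$
and $\Gamma_h$ from Eq.~(\ref{eq:rel}), propagating the errors with $C$. For
$\Gamma_{\PPJP}$ we multiply $\Gamma_t$ by
$\B_{\PPJP}=(34.69\pm0.34)\%$~\cite{pdg} and treat the factors as independent.
Our added inputs do not measure $\B_{\PPJP}$, and we claim no improvement in it.

\begin{table}[htb]
\caption{\label{tab:res} Results of the fit and earlier determinations. The PDG
leptonic entries refer to $\EE$.}
\begin{center}
\begin{tabular}{l||c|c|c|c}\hline\hline
Value & This work & PDG 2024 \cite{pdg} & BESIII \cite{bes3tau}
      & BES \cite{bes02}\\ \hline\hline
$\Gamma_t$ (keV)       & $287\pm6$      & $293\pm9$      & $287\pm9$
                       & $264\pm27$\\
$\Gamma_h$ (keV)       & $281\pm6$      &                &
                       & $258\pm26$\\
$\Gamma_{\PPJP}$ (keV) & $99.5\pm2.4$   &                &
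                       & $85.4\pm8.7$\\
$\Gamma_l$ (keV)       & $2.32\pm0.03$  & $2.33\pm0.04$  &
                       & $2.44\pm0.21$\\
$\B_h$ (\%)            & $98.06\pm0.03$ & $97.85\pm0.13$ &
                       & $97.79\pm0.15$\\
$\B_l$ ($10^{-3}$)     & $8.09\pm0.13$  & $7.94\pm0.22$  & $8.06\pm0.14$
                       & $9.3\pm0.8$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The two KEDR results both rely on Bhabha scattering for the luminosity, so they
may be positively correlated. This cannot make the error on $\Gamma_t$ too small.
The dependence of the solution on the added inputs is
\begin{equation}
u-b=0.450\,d_1-0.129\,d_2-0.429\,d_3 .
\label{eq:lin}
\end{equation}
The first two coefficients have opposite signs, and a positive covariance between
$d_1$ and $d_2$ therefore lowers the variance of $u-b$. The same holds for $b$.
For $\Gamma_l$, a common error of 1.5\% would raise the uncertainty from 0.028 to
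0.030~keV, which the rounding in Table~\ref{tab:res} covers.

Other variations are collected in Table~\ref{tab:var}. The three added
measurements alone are as precise as the PDG fit and agree with it at the level of
one standard deviation. With either the KEDR or the BESIII input removed, the
error remains below 7.5~keV. Use of the lowest-order $r$ would lower $\Gamma_t$ by
4.0~keV, about two thirds of the final error.

One variation concerns the BESIII measurement itself. It requires the subtraction
of a calculated continuum, which is about 2.2~nb~\cite{bestau} and nearly equal to
the resonant $\TT$ cross section. We take the published $\B_\tau$ as it stands and
have not repeated this subtraction. If the continuum lacked the correction in
Eq.~(\ref{eq:R}), $\B_\tau$ would be too high by about 3.5\%. The table shows the
effect of such a shift, which is not included in the quoted error.

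\begin{table}[htb]
\caption{\label{tab:var} Total width under variations of the fit.}
\begin{center}
\begin{tabular}{l|c}\hline\hline
Variation & $\Gamma_t$ (keV)\\ \hline
None                                         & $286.9\pm6.2$\\
Refit with a common KEDR error of 1.5\%      & $285.1\pm5.9$\\
Off-diagonal element of $V$ set to zero      & $286.5\pm6.4$\\
KEDR $\Gamma_{ee}\B_{ee}$ added              & $286.0\pm6.2$\\
$\B_\tau$ removed                            & $286.2\pm7.4$\\
Both KEDR inputs removed                     & $291.2\pm7.1$\\
PDG input removed                            & $280.4\pm8.9$\\
$\B_\tau$ lowered by 3.5\%                   & $291.3\pm6.3$\\
Lowest-order factor $r=0.3890$               & $282.9\pm6.1$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

Equation~(\ref{eq:prior}) rests on rounded errors and on the independence of the
PDG fit from Table~\ref{tab:new}. To test both points we replace it by the
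individual measurements of Table~\ref{tab:prim}. Two more parameters are then
needed, $y=100\ln(\B_{\PPJP}/0.348)$ and $z=100\ln(\B_X/0.628)$, where $\B_X$ is
the inclusive branching fraction to $J/\psi$. Repeated measurements are averaged,
and the error of each average of $n$ values is multiplied by
$S=\sqrt{\chi^2/(n-1)}$. Only the most precise of the BESII values of $\Gamma_l$
is used, because they share systematic errors.

Three entries are converted to the product actually measured. The BaBar
value~\cite{babar} is $49.9\pm1.3\pm1.0$~eV divided by
$\B(J/\psi\ra\MM)=5.961\%$. The BESIII radiative-return value~\cite{bes3isr} is
$2213\pm18\pm99$~eV times the assumed $\B_{\PPJP}=34.95\%$. The BESIII result
$\B_X=(64.4\pm0.6\pm1.6)\%$~\cite{bes3x} comes from a line-shape fit with
$\Gamma_l$ fixed at its PDG value, so we multiply it by 2.33~keV and treat it as a
measurement of $\Gamma_l\B_X$.

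\begin{table}[htb]
\caption{\label{tab:prim} Measurements that replace the PDG fit in the
cross-check. The error $\sigma$ includes the factor $S$. Ratios to $\B_X$ are
quoted as listed in Ref.~\cite{pdg}.}
\begin{center}
\small
\begin{tabular}{l|l|c|c|c|rc}\hline\hline
Quantity & Measurements & Average & $S$ & Comb. & $d$ & $\sigma$\\ \hline
$\Gamma_l$ (keV) & $2.338\pm0.103$ \cite{bes08} & & & $u$ & 0.34 & 4.41\\ \hline
$\Gamma_l\B_{\PPJP}$ (eV) & $852\pm28$ \cite{cleoisr}
   & $827\pm22$ & 1.29 & $u+y$ & 2.00 & 2.68\\
 & $837\pm28$ \cite{babar} & & & & &\\
 & $773\pm35$ \cite{bes3isr} & & & & &\\ \hline
$\Gamma_l\B_X$ (eV) & $1501\pm40$ \cite{bes3x} & & & $u+z$ & 2.52 & 2.65\\ \hline
$\B_l/\B_X$ (\%) & $1.44\pm0.082$ \cite{e760}
   & $1.283\pm0.045$ & 1.59 & $b-z$ & 1.43 & 3.48\\
 & $1.28\pm0.036$ \cite{e835a} & & & & &\\
 & $1.22\pm0.054$ \cite{e835b} & & & & &\\ \hline
$\Gamma_t$ (keV) & $290\pm25$ \cite{e835c} & & & $u-b$ & $-1.18$ & 8.73\\ \hline
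$\B_{\PPJP}$ (\%) & $34.98\pm0.45$ \cite{bes3pp}
   & $34.80\pm0.49$ & 1.31 & $y$ & 0.00 & 1.41\\
 & $35.04\pm0.77$ \cite{cleo} & & & & &\\
 & $32.3\pm1.4$ \cite{bes02} & & & & &\\ \hline
$\B_{\PPJP}/\B_X$ (\%) & $56.04\pm0.63$ \cite{cleo}
   & $55.42\pm0.81$ & 1.42 & $y-z$ & 0.01 & 1.45\\
 & $53.6\pm1.7$ \cite{bes04} & & & & &\\
 & $52.5\pm2.4$ \cite{e835b} & & & & &\\
 & $49.6\pm3.7$ \cite{e760} & & & & &\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The ten entries of Tables~\ref{tab:new} and~\ref{tab:prim} are treated as
independent. After $y$ and $z$ are eliminated, the normal equations read
\begin{equation}
\begin{pmatrix}0.607&0.125\\0.125&0.338\end{pmatrix}
\begin{pmatrix}u\\b\end{pmatrix}
=\begin{pmatrix}0.342\\0.895\end{pmatrix}.
\end{equation}
They give $\Gamma_l=2.33\pm0.03$~keV, $\B_l=(8.15\pm0.15)\times10^{-3}$ and
$\Gamma_t=286\pm7$~keV, with $\chi^2=2.6$ for six degrees of freedom. This agrees
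with the main fit. Its error is larger because it uses fewer measurements than the
PDG and inflates each average separately.

The fit without the $\TT$ input gives $\B_l=(8.11\pm0.17)\times10^{-3}$ from
electrons and muons alone. Together with the BESIII measurement, this provides a
test of lepton universality,
\[
\B_\tau/\B_l=0.400\pm0.013,
\]
in agreement with Eq.~(\ref{eq:r}), although the data do not yet exclude the
lowest-order value.

The variance of $\Gamma_t$ found here is half that of the PDG and BESIII values.
The errors on $\Gamma_l$ and $\B_l$ are smaller than those of the PDG fit by about
30\% and 40\%. Relative to BESIII the gain in the precision of $\B_l$ is small, but
the 3.3\% bias in its $\TT$ contribution is removed. The error on $\B_h$, which
follows from Eq.~(\ref{eq:rel}), is a quarter of that of the PDG average.

\end{document}
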